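# Cone angles as weighted Voronoi areas: a short proof of discrete uniformization for hyperbolic polyhedral surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gu, Guo, Luo, Sun and Wu proved that every hyperbolic polyhedral metric on a closed surface is discrete conformal to a unique one with prescribed curvature, and that the Yamabe flow with surgery converges to it exponentially. We give a short proof of the whole theorem. The main step is an identity: each cone angle is a weighted area of a Voronoi cell in one fixed cusped surface. The cone angles are therefore the gradient of an integral of a minimum of concave functions, and the theorem follows by elementary calculus.

## 1. Introduction

### The theorem

Let $S$ be a closed connected surface, not necessarily orientable, and let $V\subset S$ be finite and non-empty. Triangulations have vertex set $V$ and may have loops and multiple edges. A *hyperbolic polyhedral metric* is obtained by gluing hyperbolic triangles according to a triangulation. Its *curvature* at $i\in V$ is $K_i=2\pi-\theta_i$, where $\theta_i$ is the cone angle. As in [GGLSW], metrics and triangulations are taken up to isotopy fixing $V$.

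The *circumball* of a triangle in $\mathbb H^2$ is the convex region bounded by the curve of constant curvature through its vertices. A geodesic triangulation is *Delaunay* if, whenever the two triangles at an edge are unfolded into $\mathbb H^2$, no vertex of one lies in the interior of the circumball of the other.

*Discrete conformality* is the equivalence relation generated by the following step. Two metrics have a common Delaunay triangulation, and for some $u\in\mathbb R^V$ their edge lengths satisfy
$$\sinh\frac{l'_e}{2}=e^{(u_i+u_j)/2}\sinh\frac{l_e}{2}\qquad\text{for every edge $e$, with ends } i,j. \tag{1}$$
Successive steps may use different Delaunay triangulations of the intermediate metric.

The *discrete Yamabe flow with surgery* rescales edges by (1) with $\dot u=K^*-K$, changing the triangulation so that it stays Delaunay. Formally, as in [GGLSW, §4.3], one parametrizes the conformal class of $d$ as $(d_u)_{u\in\mathbb R^V}$ by moving horocycles (see §3) and solves
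$$\dot u=K^*-K(d_u),\qquad u(0)=0. \tag{2}$$
The variable used there, the logarithm of horocycle length, is $-u$ plus a constant.

**Theorem** ([GGLSW, Theorem 3]). *Let $d$ be a hyperbolic polyhedral metric on $(S,V)$, and let $K^*:V\to(-\infty,2\pi)$ satisfy $\sum_iK_i^*>2\pi\chi(S)$. There is a unique hyperbolic polyhedral metric $d'$ that is discrete conformal to $d$ and has curvature $K^*$. The flow (2) exists for all $t\ge0$ and converges to $d'$ exponentially fast.*

### Previous proofs

The proof in [GGLSW] builds on the link between (1) and cusped hyperbolic surfaces found by Bobenko, Pinkall and Springborn [BPS]. It matches cell decompositions of two Teichmüller spaces using Ptolemy identities, and checks by a long computation that the matching is $C^1$. Uniqueness then uses Akiyoshi's finiteness theorem and a Hessian computed in [BPS]. Existence uses invariance of domain and a case analysis of degenerating triangles.

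For $K^*=0$, existence and uniqueness are equivalent to a theorem of Schlenker and Fillastre on ideal Fuchsian polyhedra [F]. The most direct earlier proofs for general $K^*$ that I know are due to Prosanov [Pr] and, for the wider class of decorated metrics, to Bobenko and Lutz [BL]. They construct three-dimensional polyhedral cone-manifolds and maximize a discrete Hilbert–Einstein functional. Its concavity and its behaviour at infinity each require a geometric analysis. The recent extension to non-compact surfaces [LLRZ] rests on realization and rigidity theorems for convex surfaces in $\mathbb H^3$.

### What is new

The theorem is not new; the proof is. The metric $d$ determines a cusped hyperbolic surface $X$ with a horocycle at each cusp. Let $h_i$ be the signed distance to the $i$-th horocycle, and put
$$m_u=\min_{i\in V}(h_i+u_i),\qquad R_i(u)=\{z\in X:\ h_i(z)+u_i=m_u(z)\}. \tag{3}$$
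We prove that the cone angles of $d_u$ are
$$\boxed{\ \theta_i(u)=\int_{R_i(u)}\bigl(1+e^{2m_u}\bigr)^{-3/2}\,dA.\ } \tag{4}$$
To my knowledge this identity is new. No triangulation appears on its right side, which gives two simplifications.

- Concavity and differentiability of the potential can be read off from an integrand. We need no gluing of derivatives across cells, no Hessian of triangle angles, no Akiyoshi theorem and no three-dimensional hyperbolic geometry.
- Existence follows from one limit under the integral sign. We never study a degenerating triangle.

We also reprove the correspondence between polyhedral metrics and cusped surfaces, without edge flips or Ptolemy identities. It comes from two bilinear forms that differ by the square of a linear form.

Besides textbook facts, we quote only the classical existence of Delaunay triangulations. For polyhedral metrics this is presupposed by the definition of discrete conformality. For cusped surfaces it is the theorem of Epstein and Penner stated in §3. No result of [GGLSW] is used. Its separate results on algorithms and on the $C^1$ structure of Teichmüller space are not reproved here.

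Several ideas are borrowed. The $\lambda$-lengths are Penner's [Pe], and the slopes in §2 are, up to sign, Weeks's tilts [W]. Comparing triangulations through a piecewise defined concave function is a familiar device [BI, Pr, Lu]. The argument of §5 is modelled on semi-discrete optimal transport [AHA]. Oliker [O] and Bertrand [B] applied optimal transport to Alexandrov's curvature problem for convex bodies.

## 2. Two metrics on one triangulation

We regard $\mathbb H^2$ as the set of future unit vectors in Minkowski space of signature $(+,-,-)$. A future null vector $p$ defines the horocycle $\langle z,p\rangle=1$, and $\log\langle z,p\rangle$ is the signed distance to it.

A *decorated surface* is a complete finite-area hyperbolic structure $\mathbb H^2/\Gamma$ on $S\setminus V$ with a horocycle, not necessarily embedded, at each cusp. The horocycle at $i$ corresponds to a $\Gamma$-orbit $L_i$ of null vectors. Put $L=\bigcup_iL_i$. The geodesic joining $p,q\in L$ has *$\lambda$-length* $\lambda(p,q)=\sqrt{\langle p,q\rangle/2}$.

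Let $T$ be a triangulation and $\lambda$ a positive function on its edges. Call $(T,\lambda)$ *admissible* if the lengths $l=2\operatorname{arsinh}\lambda$ satisfy the strict triangle inequalities in each triangle. Assume that they do.

For a triangle $t$, let $W_t$ be the vector space with basis $p_1,p_2,p_3$ indexed by the corners of $t$. Setting $\lambda_{aa}=0$, define a linear form and two symmetric bilinear forms on $W_t$ by
$$F_t(p_a)=1,\qquad B_0(p_a,p_b)=2\lambda_{ab}^2,\qquad B_1=B_0+F_t\otimes F_t. \tag{5}$$
Both bilinear forms have signature $(+,-,-)$. Indeed, the matrix of $B_0$ has zero trace and positive determinant. The matrix of $B_1$ is $(\cosh l_{ab})$, the Gram matrix of the vertices of a hyperbolic triangle.

Use barycentric coordinates to identify $t$ with the set of rays in the cone spanned by $p_1,p_2,p_3$. For $k=0,1$, represent each ray by the vector $z$ with $B_k(z,z)=1$, omitting the vertices when $k=0$. This gives $t$ a hyperbolic metric $g_k$ and a function $f_k=F_t(z)$. On an edge, both depend only on that edge's $\lambda$, so they glue over the surface.

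- The metric $g_1$ is the polyhedral metric with edge lengths $l$.
- The metric $g_0$ is glued from ideal triangles. The functions $B_0(z,p_a)$ match across the edges at each vertex, so horocyclic arcs close up. Thus $g_0$ is complete, and it is the decorated surface in which $T$ has $\lambda$-lengths $\lambda$.

Fix $k$, and unfold the two triangles $t,t'$ at an edge into one Minkowski space. The forms $F_t$ and $F_{t'}$ agree on the plane spanned by the edge. Let $n$ and $n'=-n$ be the unit normals to this plane pointing towards $t$ and $t'$. Define the *slopes* $s=F_t(n)$ and $s'=F_{t'}(n')$. Since $(F_t-F_{t'})(n')=-(s+s')$, the following are equivalent:

- **(D1)** $s+s'\le0$.
- **(D2)** $F_t(q)\ge1$, where $q$ is the third vertex vector of $t'$.
- **(D3)** $f_k=\min(F_t,F_{t'})$ on $t\cup t'$.

Say that $T$ is *Delaunay for $g_k$* if these hold at every edge. For $k=1$ this is the definition in §1, because the circumball of $t$ is $\{z\in\mathbb H^2:F_t(z)\le1\}$.

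**Lemma 1.** *Let $(T,\lambda)$ and $(T',\lambda')$ be admissible.*

*(a) $T$ is Delaunay for $g_0$ if and only if it is Delaunay for $g_1$.*

*(b) Suppose $T$ and $T'$ are both Delaunay. A homeomorphism $\phi$ of $(S,V)$ is an isometry from $g_1$ to $g_1'$ if and only if it is a decoration-preserving isometry from $g_0$ to $g_0'$.*

*Proof.* (a) Let $n$ and $s$ be the inward unit normal and the slope for $B_0$ at the side $p_1p_2$ of $t$. Write $\lambda=\lambda_{12}$ and put
$$\gamma=\frac{\lambda^2}{1+\lambda^2},\qquad \nu=n-\frac{s}{2(1+\lambda^2)}(p_1+p_2).$$
The vector $\nu$ points inward, and (5) gives
$$B_1(\nu,p_1)=B_1(\nu,p_2)=0,\qquad F_t(\nu)=\gamma s,\qquad B_1(\nu,\nu)=B_1(\nu,n)=\gamma s^2-1.$$
The last number is negative, because $\nu$ is $B_1$-orthogonal to the timelike vector $p_1$. So the slope for $B_1$ is $\gamma s/\sqrt{1-\gamma s^2}$. This is an odd, strictly increasing function of $s$, and it is the same function on both sides of the edge. Hence (D1) holds for $B_0$ exactly when it holds for $B_1$.

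(b) Suppose $\phi$ is an isometry from $g_k$ to $g_k'$, preserving decorations if $k=0$. Use it to regard $T$ and $T'$ as geodesic triangulations of one surface. Near a vertex or cusp their edges are equal or disjoint, so they cross only finitely often.

Let $t'$ be a triangle of $T'$. Extend $f_k|_{t'}$ homogeneously, with degree one, to the cone over $t'$ in $W_{t'}$. The edges of $T$ cut this cone into finitely many pieces. The extension is linear on each piece, and by (D3) it is concave across each wall. It is therefore concave on the cone.

The extension equals $1$ at the three basis vectors; for $k=0$ this uses that the decorations agree. By concavity, $f_k\ge F_{t'}=f_k'$ on $t'$. Exchanging $T$ and $T'$ gives $f_k=f_k'$ everywhere.

Thus, on each piece where triangles $t$ and $t'$ overlap, $\phi$ is induced by a linear map $W_t\to W_{t'}$ that preserves both $B_k$ and $F$. By (5), it also preserves $B_{1-k}$. So $\phi$ is an isometry from $g_{1-k}$ to $g'_{1-k}$ on each piece, and hence globally. It preserves decorations, since a vertex vector is the point of its ray where $F=1$. ∎

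## 3. The conformal class

Choose a Delaunay triangulation of $d$ and put $\lambda=\sinh(l/2)$. Let $X$ be the resulting decorated surface, with null vectors $L=\bigcup_iL_i$. Its area is
$$A=2\pi\bigl(|V|-\chi(S)\bigr).$$
For $u\in\mathbb R^V$, let $X_u$ be the same hyperbolic surface decorated by $L^u=\bigcup_ie^{u_i}L_i$. This multiplies the $\lambda$-length of a geodesic from $i$ to $j$ by $e^{(u_i+u_j)/2}$.

Put $h_i(z)=\min_{p\in L_i}\log\langle z,p\rangle$, and define $m_u$ and $R_i(u)$ by (3). For small $\varepsilon>0$, the horoballs $\{\langle z,p\rangle\le\varepsilon\}$, $p\in L$, are disjoint, and only finitely many meet any bounded set. So the minima are locally taken over finitely many $p$, and they are continuous.

Two distinct vectors tie on at most a geodesic. Hence, for each $u$, almost every $z\in\mathbb H^2$ has a unique minimizing vector in $L^u$.

Far out in the $i$-th cusp, $h_i\to-\infty$ while $h_j\ge\log\varepsilon$ for $j\ne i$. The complement of the cusp neighbourhoods is compact, so we have:

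> **(∗)** If $U\subset\mathbb R^V$ is bounded, then $m_u$ is bounded above on $X$, uniformly for $u\in U$. Moreover, some neighbourhood of the $i$-th cusp lies in $R_i(u)$ for all $u\in U$.

Call an ideal triangulation of $X$ *centred at $u$* if every lifted triangle, with vertices $p_1,p_2,p_3\in L^u$, has a *centre* $o\in\mathbb H^2$ such that
$$\langle o,p_1\rangle=\langle o,p_2\rangle=\langle o,p_3\rangle\le\langle o,q\rangle\qquad\text{for all }q\in L^u. \tag{6}$$

**Fact** (Epstein–Penner [EP]; see also [BE]). *For every $u$ there is a triangulation centred at $u$.*

In the usual formulation, the faces of the convex hull of $L^u$ inside the light cone are finite polygons in spacelike support planes, and they project to a $\Gamma$-invariant tessellation of $\mathbb H^2$. One subdivides the polygons on $X$ by diagonals. The centres are the unit normals of the faces, that is, the Voronoi vertices.

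Let $T$ be centred at $u$, with $\lambda$-lengths $\lambda$ in $X_u$. In (6), put $r=\langle o,p_a\rangle=e^{m_u(o)}$. Then $p_a=r(o+v_a)$ for three distinct unit tangent vectors $v_a$ at $o$, so
$$\lambda_{ab}=\tfrac r2\,|v_a-v_b|\le e^{m_u(o)}. \tag{7}$$
The $\lambda_{ab}$ thus satisfy the strict triangle inequalities. Since $\operatorname{arsinh}$ is increasing and subadditive on $[0,\infty)$, the pair $(T,\lambda)$ is admissible. It is Delaunay by (D2), because $F_t=\langle o,\cdot\rangle/r\ge1$ on $L^u$.

**Define $d_u$ to be the polyhedral metric $g_1$ of this pair $(T,\lambda)$.** By Lemma 1, $T$ is Delaunay for $d_u$, the metric $d_u$ does not depend on the choice of $T$, and $d_0=d$.

**Lemma 2.** *(a) Every $u$ has a neighbourhood $U$ such that only finitely many triangulations are centred at points of $U$, and all of them are centred at $u$.*

*(b) The discrete conformal class of $d$ is $\{d_u:u\in\mathbb R^V\}$.*

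*Proof.* (a) Start with a ball $U$ about $u$. By (7) and (∗), the edges of all triangulations centred at points of $U$ have uniformly bounded $\lambda$-length in $X_0$. Such an edge joins two $\varepsilon$-horoballs a bounded distance apart. Modulo $\Gamma$, it leaves the first horoball through one of $|V|$ fixed compact horocyclic arcs, so there are finitely many choices for the second. Hence only finitely many edges, and finitely many triangulations, occur.

The set of parameters at which a given triangulation is centred is closed. Indeed, along a convergent sequence of such parameters, (∗) keeps the centres of a given lifted triangle in two fixed horoballs with different ideal points. Their intersection is compact, and (6) passes to the limit along a subsequence.

Now delete from $U$ those of the finitely many closed sets that do not contain $u$.

(b) By (a), if $u'$ is near $u$, then $d_u$ and $d_{u'}$ are related by one step (1), with factor $u'-u$. Since $\mathbb R^V$ is connected, every $d_u$ is discrete conformal to $d_0=d$.

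Conversely, suppose $d'$ is obtained from $d_u$ by one step, with Delaunay triangulation $T$ and factor $w$. Let $(T,\lambda)$ and $(T,\lambda')$ describe the two metrics. By Lemma 1, the decorated surface of $(T,\lambda)$ is $X_u$. By (1), that of $(T,\lambda')$ is then $X_{u+w}$. Lemma 1 now gives $d'=d_{u+w}$. Induction on the number of steps finishes the proof. ∎

## 4. The angle formula

**Proposition 3.** *The cone angles of $d_u$ are given by (4).*

*Proof.* Fix $p\in e^{u_i}L_i$. Choose linear coordinates in which
$$\langle v,w\rangle=\tfrac12(v_0w_2+v_2w_0)-v_1w_1,\qquad p=(0,0,2).$$
The point $z=(x,y)$ of the upper half-plane is the unit vector $y^{-1}(1,x,x^2+y^2)$. Any other $q\in L^u$ equals $2\lambda(p,q)^2(1,\xi,\xi^2)$, where $\xi\in\mathbb R$ is its ideal point. Writing $|\cdot|$ for Euclidean distance in the half-plane, we get
$$\langle z,p\rangle=\frac1y,\qquad \langle z,q\rangle=\frac{\lambda(p,q)^2|z-\xi|^2}{y},\qquad \lambda(q,q')=\lambda(p,q)\,\lambda(p,q')\,|\xi-\xi'|. \tag{8}$$

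*Step 1: integrate in $y$.* The Voronoi cell
$$D=\{z:\langle z,p\rangle\le\langle z,q\rangle\text{ for all }q\in L^u\}$$
is hyperbolically convex. By (8), it is the complement of the half-discs $|z-\xi|<1/\lambda(p,q)$, so it has the form $\{y\ge\eta(x)\}$.

The stabilizer of $p$ in $\Gamma$ is generated by a translation $x\mapsto x+\tau$. Up to null sets, one period of $D$ projects bijectively onto $R_i(u)$. On $D$ we have $e^{m_u}=1/y$, and $dA=dx\,dy/y^2$. So the right side of (4) is
$$I=\int_0^\tau\!\!\int_{\eta(x)}^\infty\frac{y\,dy\,dx}{(1+y^2)^{3/2}}=\int_0^\tau\frac{dx}{\sqrt{1+\eta(x)^2}}.$$

*Step 2: integrate in $x$.* Take a triangulation centred at $u$. List its lifted triangles at $p$ as $(p,q_j,q_{j+1})$, $j\in\mathbb Z$, with ideal points $\xi_j<\xi_{j+1}$ and centres $o_j=(x_j,y_j)$. The translation shifts $j$ by $N$, the number of corners at the vertex $i$.

By (6), both $o_{j-1}$ and $o_j$ lie in $D$ and on the geodesic $|z-\xi_j|=1/\lambda(p,q_j)$. By convexity the arc between them lies in $D$, so it is part of the graph of $\eta$. For $x$ between $x_{j-1}$ and $x_j$ we therefore have
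$$1+\eta(x)^2=1+\lambda(p,q_j)^{-2}-(x-\xi_j)^2 .$$
On this interval the integrand has the primitive $\arctan\bigl((x-\xi_j)/\sqrt{1+\eta(x)^2}\bigr)$. Integrate over the period from $x_0$ to $x_N$ and use periodicity to group the two terms belonging to each centre:
$$I=\sum_{j=1}^N\alpha_j,\qquad \alpha_j=\arctan\frac{x_j-\xi_j}{\sqrt{1+y_j^2}}+\arctan\frac{\xi_{j+1}-x_j}{\sqrt{1+y_j^2}}.$$

*Step 3: identify the terms.* The number $\alpha_j$ is the apex angle of the Euclidean triangle with base $[\xi_j,\xi_{j+1}]$ and apex $\bigl(x_j,\sqrt{1+y_j^2}\bigr)$. Put
$$a=\lambda(p,q_j),\qquad b=\lambda(p,q_{j+1}),\qquad c=\lambda(q_j,q_{j+1}).$$
By (6) and (8), this triangle has legs $\sqrt{1+a^{-2}}$ and $\sqrt{1+b^{-2}}$, and base $c/(ab)$. Hence
$$\cos\alpha_j=\frac{2a^2b^2+a^2+b^2-c^2}{2ab\sqrt{(1+a^2)(1+b^2)}}=\frac{(1+2a^2)(1+2b^2)-(1+2c^2)}{2a\sqrt{1+a^2}\cdot2b\sqrt{1+b^2}}.$$
If $\lambda=\sinh(l/2)$, then $\cosh l=1+2\lambda^2$ and $\sinh l=2\lambda\sqrt{1+\lambda^2}$. So the last expression is the hyperbolic law of cosines for the $j$-th corner of $d_u$ at $i$. Thus $\alpha_j$ is the angle of that corner, and $I=\theta_i(u)$. ∎

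## 5. Proof of the theorem

Put $\theta_i^*=2\pi-K_i^*$. The hypotheses on $K^*$ say exactly that
$$\theta_i^*>0\ \text{ for all } i,\qquad \sum_i\theta_i^*<A. \tag{9}$$
By Lemma 2(b), the first assertion follows once we show that $\theta(u)=\theta^*$ has exactly one solution $u\in\mathbb R^V$.

Let $\Phi$ be a primitive of $(1+e^{2s})^{-3/2}$. Then $\Phi''<0$, and $\Phi'$ decreases from $1$ at $-\infty$ to $0$ at $+\infty$. Define
$$E(u)=\int_X\bigl(\Phi(m_u)-\Phi(m_0)\bigr)\,dA-\sum_i\theta_i^*u_i.$$
The integrand is $1$-Lipschitz in $u$ and vanishes at $u=0$, so the integral is finite. For each $u$, almost every point of $X$ has a unique minimizing index in (3). Dominated convergence and Proposition 3 therefore show that $E$ is $C^1$, with
$$\nabla E(u)=\theta(u)-\theta^*=K^*-K(d_u). \tag{10}$$

**Uniqueness.** Since $\Phi$ is increasing,
$$\Phi(m_u(z))=\min_i\Phi\bigl(h_i(z)+u_i\bigr).$$
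This is a minimum of concave functions of $u$, so it is concave. Hence $E$ is concave.

Let $U\subset\mathbb R^V$ be a closed ball. By (∗), there are disjoint compact sets $C_i\subset X$ of positive area with $C_i\subset R_i(u)$ for all $u\in U$. Up to a constant, $C_i$ contributes $\int_{C_i}\Phi(h_i+u_i)\,dA$ to $E$. This depends on $u_i$ alone, and on $U$ its second derivative is at most $-\delta$, for some $\delta=\delta(U)>0$. The rest of $X$ contributes a concave function. Therefore
$$\bigl(\nabla E(u)-\nabla E(v)\bigr)\cdot(u-v)\le-\delta\,|u-v|^2\qquad(u,v\in U). \tag{11}$$
Since $U$ was arbitrary, $E$ has at most one critical point.

**Existence.** Let $v\ne0$ and $\mu=\min_iv_i$. For each $z$ we have $m_{tv}(z)=t\mu+O(1)$ as $t\to+\infty$, so $\Phi(m_{tv}(z))/t\to\min(\mu,0)$. The integrand of $E(tv)/t$ is bounded by $|v|$. Hence
$$\lim_{t\to+\infty}\frac{E(tv)}t=A\min(\mu,0)-\sum_i\theta_i^*v_i.$$
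If $\mu\ge0$, this is negative because every $\theta_i^*$ is positive. If $\mu<0$, it is at most $\mu\bigl(A-\sum_i\theta_i^*\bigr)$, which is negative by (9).

So the closed convex set $\{E\ge0\}$ contains the origin but no ray from it, and is therefore compact. Thus $E$ attains its maximum at some $u^*$. By (10), the metric $d'=d_{u^*}$ has curvature $K^*$.

**The flow.** By (10), the flow (2) is $\dot u=\nabla E(u)$. The vector field is continuous, so local solutions exist. By (11), the distance between two solutions never increases. Hence the solution is unique in forward time.

Comparison with the constant solution $u^*$ shows that $u(t)$ stays in the closed ball $U$ of radius $|u^*|$ about $u^*$. It therefore exists for all $t\ge0$. Applying (11) on this ball gives
$$\frac{d}{dt}|u-u^*|^2\le-2\delta\,|u-u^*|^2,\qquad\text{so}\qquad |u(t)-u^*|\le e^{-\delta t}\,|u^*|.$$

Finally, by Lemma 2(a), for large $t$ the metrics $d_{u(t)}$ and $d'$ have a common Delaunay triangulation, taken from a finite list. In each of these triangulations, lengths and angles are smooth functions of $u$ near $u^*$. So the edge lengths and curvatures of $d_{u(t)}$ differ from those of $d'$ by $O(e^{-\delta t})$. ∎

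**Remark.** Formula (4) has a Euclidean counterpart. Repeat §4 with weight $1$. Then $\sqrt{1+\eta^2}$ becomes $\eta$, and the triangle in Step 3 has sides $1/a$, $1/b$, $c/(ab)$, which are proportional to $b,a,c$. So the Euclidean polyhedral metric with edge lengths $\lambda$, studied in [GLSW], has cone angle at $i$ equal to the hyperbolic area of $R_i(u)$.
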